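\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\lessapprox}
\newcommand{\ta}{\langle\tau\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\sym}{\mathrm{sym}^2}

\begin{document}

\title{Zero statistics of $L$-functions without the ratios conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis and the ratios conjectures, Conrey and Snaith obtained formulas for the one-level density of two families of quadratic twists and for the pair correlation of the zeros of $\zeta(s)$. Their test functions are holomorphic in $|\Im z|<2$ and their error terms are of square-root size. We prove all three formulas without either hypothesis, in narrower strips and with smaller errors. For quadratic Dirichlet $L$-functions any strip $|\Im z|\le a$ with $a>3/8$ is allowed, and the error is $O(X^{\max(7/16,\,7/8-a)+\eps})$. These numbers come from the recently established zero-free half-plane $\Re s>7/8$. We show that a smaller exponent, for any $a$, would give a larger zero-free half-plane for $\zeta(s)$.
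\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Montgomery [17] and Katz and Sarnak [13] predicted that zeros of $L$-functions, to leading order, are distributed like eigenvalues of random matrices. The lower order terms depend on the primes. For the pair correlation they were found heuristically by Bogomolny and Keating [2].

Conrey and Snaith [5] showed that such terms follow systematically from the ratios conjectures of Conrey, Farmer and Zirnbauer [4]. Theorems 3.1 and 3.2 of [5] give the one-level densities of $L(s,\chi_d)$ and $L_\Delta(s,\chi_d)$, summed over $d\le X$, with error $O(X^{1/2+\eps})$. Theorem 4.1 of [5] gives the pair correlation up to height $T$ with error $O(T^{1/2+\eps})$. Each assumes a ratios conjecture and the relevant Riemann Hypothesis, and each concerns test functions holomorphic in $|\Im z|<2$.

In this paper we remove both hypotheses, narrow the strip, and reduce the error terms. The half-width $a$ of the strip measures the difficulty, because a prime $p$ enters the explicit formula with weight about $p^{-1/2-a}$. For wide strips a square-root error is not hard to obtain. For $a<1/2$ the sum over primes is no longer absolutely convergent. In the Dirichlet family the oscillatory term of the ratios conjecture can then be of size about $X^{1-a}$, so it has to be identified exactly.

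Section \ref{sec:sieve} sets up a sieve for fundamental discriminants with a sharp cut-off. In Section \ref{sec:log} we use it to prove the ratios prediction for the average of $L'/L(1/2+r,\chi_d)$. This is the main step.

Section \ref{sec:one} contains our main result, Theorem \ref{thm:main}. The one-level density formula for $L(s,\chi_d)$ holds for every $a>3/8$, with error
\[
O\big(X^{\max(7/16,\;7/8-a)+\eps}\big).
\]
This is below $X^{1/2}$ throughout the range. On the Generalized Riemann Hypothesis (GRH) the error is below $X^{1/2}$ for every $a>1/4$. We also treat the twists of $\Delta$, for $a>1/2$. Theorem \ref{thm:conv} is a converse to the main result: an error $O(X^\xi)$ forces $\zeta(s)\ne0$ for $\Re s>\min(2\xi,\xi+a)$.

Section \ref{sec:pair} deals with the pair correlation, which is easier. The formula holds for $a>3/4$, and for the test functions of [5] the error is $O(\log^3T)$. In Section \ref{sec:lit} we compare these results with earlier work.

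Throughout, $\theta$ is a fixed number with $13/15\le\theta<1$ such that $\zeta(s)$ and all quadratic Dirichlet $L$-functions are non-zero for $\Re s>\theta$. Theorem 1.1 of the OpenAI preprint [19] states that no Dirichlet $L$-function vanishes in $\Re s>7/8$. So we may take $\theta=7/8$, which gives the numbers above. We write non-trivial zeros as $1/2+i\gamma$, where $\gamma$ may be complex. GRH is assumed only where we say so.

\section{Sums over fundamental discriminants}\label{sec:sieve}

\subsection{Notation and quoted results}

The letter $d$ denotes a fundamental discriminant greater than 1, and $k$ denotes 1 or a fundamental discriminant of either sign. The letters $m>0$ and $\ell\ne0$ denote integers congruent to 0 or 1 modulo 4. Each of these is uniquely of the form $kj^2$. We write $\chi_\ell$ for the Kronecker symbol and $\langle t\rangle=1+|t|$. The Mellin transform of $v$ is $\hat v(u)=\int_0^\infty v(x)x^{u-1}dx$.

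We fix a smooth $w\ge0$ supported in $[1/2,2]$ with $\sum_Yw(x/Y)=1$, where $Y$ runs over the powers of 2. All lengths and heights are bounded by a fixed power of a large parameter $\X$, and $A\la B$ means $A\ll_\eps\X^{C\eps}B$ for a constant $C$. For $U\ge1$ put
\[
\E_UF=\frac1U\int_{U-1\le|t|\le2U}F(t)\,dt,\qquad \|F\|_U=(\E_U|F|^2)^{1/2}.
\]

We use the mean value theorem
\[
\int_{-U}^U\Big|\sum_{n\le N}a_nn^{-it}\Big|^2dt\ll(U+N)\sum|a_n|^2
\]
and the following four estimates:
\begin{align}
\sum_{|k|\le K}\Big|\sum_{n\le N}a_n\chi_k(n)\Big|^2&\la(K+N)N\max|a_n|^2,\label{LS}\\
\sum_{|k|\le K}|L(\tfrac12+it,\chi_k)|^4&\la K\langle t\rangle,\label{M4}\\
\sum_{|k|\le K}\int_{-U}^U|L(\tfrac12+it,\chi_k)|^2dt&\la KU,\label{M2}\\
\sum_{|k|\le K}N(\sigma,U,\chi_k)&\la(K^2U)^{5(1-\sigma)/2}\qquad(\tfrac12\le\sigma\le1).\label{ZD}
\end{align}
Here $N(\sigma,U,\chi)$ counts the zeros with $\Re\rho\ge\sigma$ and $|\Im\rho|\le U$. The first two are due to Heath-Brown [11, Corollary 2 and Theorem 2], the third to Jutila [12], and the last follows from Montgomery [16, Theorem 12.2].

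\subsection{Zeros near a given height}

Let $\beta(k,t)$ be the maximum of $1/2$ and the real parts of the zeros of $L(s,\chi_k)$ with $|\Im\rho-t|\le\X^\eps$. Thus $\beta(k,t)\le\theta$. The argument of [23, \S14.2] gives $1/L\la1$ and $L'/L\la1$ for $\Re s\ge\beta(k,t)+\eps$ and $|\Im s-t|\le\X^\eps-2$, away from the pole. Let $v$ be a fixed smooth function of compact support in $(0,\infty)$, and let $|t'-t|\le\X^\eps/2$. Mellin inversion gives
\begin{equation}\label{point}
\begin{split}
\sum_p\frac{\chi_k(p)\log p}{p^{it'}}v(p/N)-1_{k=1}\int_0^\infty\frac{v(x/N)}{x^{it'}}dx&\la N^{\beta(k,t)},\\
\sum_n\frac{\mu(n)}{n^{it'}}v(n/N)&\la N^{\beta(1,t)}.
\end{split}
\end{equation}

Let $R(\sigma,K,t)$ be the number of $|k|\le K$ with $\beta(k,t)\ge\sigma$. We bound it by the classical zero detection method, as in [11] and [16], keeping track of
\[
\mathfrak m(K,t)=1+\frac1K\sum_{|k|\le K}\int_{|y-t|\le2\X^\eps}|L(\tfrac12+iy,\chi_k)|^2dy .
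\]
Suppose that $\sigma\ge1/2+\eps$ and $k\ne1$, and let $\rho$ be a zero responsible for $\beta(k,t)\ge\sigma$. Put $M(s)=\sum_{n\le K}\mu(n)\chi_k(n)n^{-s}$ and $a_n=\sum_{b\mid n,\,b\le K}\mu(b)$. For $V\ge K$,
\[
e^{-1/V}+\sum_{n>K}\frac{a_n\chi_k(n)}{n^\rho}e^{-n/V}
=\frac1{2\pi i}\int_{(1/2-\Re\rho)}L(\rho+u,\chi_k)M(\rho+u)V^u\Gamma(u)\,du .
\]
Hence either a dyadic block $n\asymp N$ of the sum, with $K\le N\la V$, is $\gg1/\log\X$, or
\[
V^{\sigma-1/2}\la\int_{|y-t|\le2\X^\eps}|L(\tfrac12+iy,\chi_k)M(\tfrac12+iy)|\,dy .
\]

In the first case partial summation replaces $\rho$ by $\sigma+it$. By \eqref{LS} the number of such $k$ is $\la V^{2-2\sigma}$. In the second case we use $\sum_k|M(\frac12+iy)|^2\la K$. The number of such $k$ is $\la K\mathfrak m^{1/2}V^{1/2-\sigma}$ by Cauchy's inequality. It is also $\la K\langle t\rangle^{1/3}V^{(2-4\sigma)/3}$ by H\"older's inequality and \eqref{M4}. We choose $V^{3/2-\sigma}=K\mathfrak m^{1/2}$ or $V^{(4-2\sigma)/3}=K\langle t\rangle^{1/3}$. This gives the following lemma, which is trivial for $\sigma<1/2+\eps$.

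\begin{lemma}\label{lem:dens}
Let $1/2\le\sigma\le1$, $e_1=\frac{3-3\sigma}{2-\sigma}$ and $e_2=\frac{4-4\sigma}{3-2\sigma}$. Then
\[
R(\sigma,K,t)\la\big(K\langle t\rangle^{1/3}\big)^{e_1},\qquad
R(\sigma,K,t)\la\big(K\mathfrak m(K,t)^{1/2}\big)^{e_2}.
\]
\end{lemma}

\subsection{Removing square factors}

Fix $v$ as above with $v=1$ on $[1/2,2]$. For $B\gg1$ let $M_B(t)=\sum_b\mu(b)v(b/B)b^{-1-2it}$. We claim that
\begin{equation}\label{mob}
\|M_B\|_U^2\la(B^2U)^{\theta-1}+B^{-1}.
\end{equation}
If $U\ge B^{4/5}$, the mean value theorem gives the bound $U^{-1}+B^{-1}$. If $U\le B^{4/5}$, then \eqref{point} and \eqref{ZD} give
\[
\max_{1/2\le\sigma\le\theta}U^{5(1-\sigma)/2-1}B^{2\sigma-2}=U^{3/2-5\theta/2}B^{2\theta-2}.
\]
Both bounds imply \eqref{mob}, since $\theta\ge5/7$.

Let $\nu$ be a complex measure on $(0,\infty)$ consisting of masses $O(\X^C)$ at the integers and a density $O(\X^C(1+x^{-1/4}))$. We want to bound $\sum_b\mu(b)\nu((0,X/b^2])$. Put
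\[
Z_Y(t)=\int w(x/Y)x^{-1/2-it}d\nu(x),\qquad D=\max(1,Y/P),
\]
where $P\ge1$ is a parameter. Suppose that $\alpha_0,\alpha_1,\alpha_2\ge1$, and that
\begin{equation}\label{hyp}
\|Z_Y\|_U\la\alpha_0D^{(\theta-1)/2}+\alpha_11_{U\ge D\X^{-\eps}},\qquad \nu((0,x])\la\alpha_2
\end{equation}
for all $U$ and all $Y,x\ll X$.

The range $x<\X^{-C'}$ contributes $O(1)$ if $C'$ is large. The rest splits into $O(\log^2\X)$ pieces
\[
\Sigma=\sum_b\mu(b)\int_{X_1/2<b^2x\le X_1}w(x/Y)\,d\nu(x),\qquad X_1=X/2^i .
\]
In such a piece $B/2\le b\le2B$, where $B=(X_1/Y)^{1/2}$. Partial summation gives $\Sigma\la B\alpha_2$.

For a second bound, increase $X$ very slightly so that the end points stay a fixed negative power of $\X$ away from the positive integers. Perron's formula on the line $\Re s=1/2$, truncated at a large power of $\X$, then gives
\[
\Sigma\la1+X_1^{1/2}\max_U\|Z_Y\|_U\|M_B\|_U
\la1+X_1^{1/2}\Big((\alpha_0+\alpha_1)(B^2D)^{(\theta-1)/2}+\alpha_1B^{-1/2}\Big).
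\]
Now $B^2D\gg\max(1,X_1/P)$ and $\min(\alpha_1X^{1/2}B^{-1/2},B\alpha_2)\le(\alpha_1^2\alpha_2X)^{1/3}$. On GRH we have simply $M_B\la B^{-1/2}$. Writing
\[
\Psi(X,P)=X^{1/2}\min\big(1,(X/P)^{(\theta-1)/2}\big),
\]
we have proved the following.

\begin{lemma}\label{lem:sieve}
If \eqref{hyp} holds and $X\ge1$, then
\[
\sum_b\mu(b)\nu((0,X/b^2])\la(\alpha_0+\alpha_1)\Psi(X,P)+\min\big(\alpha_1X^{1/2},(\alpha_1^2\alpha_2X)^{1/3}\big).
\]
On GRH, if the first condition in \eqref{hyp} is replaced by $\|Z_Y\|_U\la\alpha_1$, the same bound holds without its first term.
\end{lemma}

\subsection{Periodic sequences}

Let $c(n)$ be bounded, with period $q$ and mean $\bar c$, and suppose that $\sum_{n\le x}c(n)-\bar cx\la\sqrt q$. Take $\nu=\sum c(n)\delta_n-\bar c\,dx$ and $Z(s)=\sum c(n)n^{-s}$. Then
\[
Z_Y(t)=\frac1{2\pi i}\int_{(0)}Z(\tfrac12+it+u)\hat w(u)Y^udu .
\]
So $\|Z_Y\|_U\la\lambda$, where $\lambda=1+\sum_U\|Z(\frac12+it)\|_U$ and the sum is over powers of 2 up to $\X^C$. By Poisson summation $Z_Y(t)$ is negligible when $U<\X^{-\eps}Y/q$. Lemma \ref{lem:sieve}, with $P=q$, gives
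\begin{equation}\label{per}
\sum_{b^2n\le X}\mu(b)c(n)-\frac{\bar cX}{\zeta(2)}\la\lambda\Psi(X,q).
\end{equation}
On GRH this holds with $2/3$ in place of $\theta$.

We apply \eqref{per} to the residue classes modulo 4, for which $\lambda\la1$. We also apply it to the sequence $c_p(n)$ which equals $\chi_n(p)$ for $n\equiv0,1\pmod4$ and vanishes otherwise. This has period $4p$ and mean zero, and the P\'olya--Vinogradov inequality bounds its partial sums. Its Dirichlet series is a combination of two quadratic $L$-functions whose conductors are multiples of $p$ dividing $4p$. Hence $\sum_{p\le P}\lambda_p\la P$ by \eqref{M2}.

Finally, if $n>1$ is a power of $p$ and $X\ge1$, comparison of Dirichlet series shows that
\[
1+\sum_{d\le X}\chi_d(n)=\sum_{i\ge0}\ \sum_{b^2m\le X/p^{2i}}\mu(b)\chi_m(n).
\]
For $n=1$ the same holds with only the term $i=0$. For $n=p^2$ the inner sum is a combination of at most four sums \eqref{per} over residue classes modulo 4, of lengths $X/p^{2i}$ and $X/p^{2i+1}$. Put $S_p(x)=\sum_{d\le x}\chi_d(p)$. We obtain:

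\begin{lemma}\label{lem:per}
Uniformly in the prime $p$,
\[
\sum_{d\le X}1=\frac X{2\zeta(2)}+O(X^{\theta/2+\eps}),\qquad
\sum_{d\le X}\Big(\chi_d(p^2)-\frac p{p+1}\Big)\ll X^{\theta/2+\eps}.
\]
Moreover,
\[
\sum_{p\le P}\max_{x\le X}|S_p(x)|\ll(XP)^\eps P\,\Psi(X,P).
\]
On GRH these hold with $2/3$ in place of $\theta$.
\end{lemma}

\section{Averages of the logarithmic derivative}\label{sec:log}

\subsection{A block of primes}

Let $P\ge4$ and $\tau\in\mathbb R$, and put $\X=XP\ta$. Let $W(x)=x^{-i\tau}v(x/P)$, where $v$ is now a fixed smooth function supported in $[1/2,2]$. Define
\[
b_p=W(p)\log p,\qquad Q(m)=\sum_p\frac{b_p\chi_m(p)}{\sqrt p},\qquad F(s)=\sum_m\frac{Q(m)}{m^s}.
\]
The function $F$ is entire. For odd $p$ let $\eps_p=1$ or $i$ according as $p\equiv1$ or $3\pmod4$. The Chinese remainder theorem gives
\[
\sum_{h\bmod4p}c_p(h)e^{2\pi ihn/4p}=\eps_p\sqrt p\Big(\frac np\Big)(1+i^{pn})
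=\sqrt p\,\big((1+i)c_p(n)+(1-i)c_p(-n)\big).
\]
Therefore Hurwitz's formula shows that, for $\Re s<0$,
\begin{equation}\label{FE}
F(s)=\sum_\ell G_{\operatorname{sgn}\ell}(s)|\ell|^{s-1}\sum_p\frac{b_p\chi_\ell(p)}{p^s},
\end{equation}
where
\[
G_\pm(s)=\frac12\Big(\frac\pi2\Big)^{s-1}\Gamma(1-s)\Big(\sin\frac{\pi s}2\pm\cos\frac{\pi s}2\Big).
\]
We have $G_+(1/2)=1$ and $G_\pm(\sigma+it)\ll\langle t\rangle^{1/2-\sigma}$ for fixed $\sigma<1$. By the convexity bound,
\begin{equation}\label{conv}
G_+(s)\zeta(2-2s)\ll\langle t\rangle^\eps\qquad(s=\sigma+it,\ \tfrac12<\sigma<1\text{ fixed}).
\end{equation}

The squares $m$ contribute $\zeta(2s)Q_0(s)$ to $F(s)$, where
\[
Q_0(s)=\sum_pb_pp^{-1/2}(1-p^{-2s}).
\]
The squares $\ell$ in \eqref{FE} will supply the main term. Put
\[
I(s)=\int_0^\infty W(x)x^{-s}dx,\qquad\kappa=Q_0(\tfrac12)-I(\tfrac12),
\]
\[
H(s)=G_+(s)\zeta(2-2s)\big(I(s)+\kappa P^{1/2-s}e^{(s-1/2)^2}\big).
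\]
Here $I(\sigma+it)\ll_AP^{1-\sigma}\langle t+\tau\rangle^{-A}$, and $\kappa\la P^{\theta-1/2}$ by \eqref{point}. The term with $\kappa$ makes the poles at $s=1/2$ cancel in
\[
Z(s)=F(s)-\zeta(2s)Q_0(s)-H(s),
\]
so $Z(s)$ is holomorphic for $\Re s<1$.

We shall apply Lemma \ref{lem:sieve} to
\[
\nu=\sum_{m\ne\square}Q(m)\delta_m-\phi(x)\,dx,\qquad
\phi(x)=\frac1{2\pi i}\int_{(3/4)}H(s)x^{s-1}ds .
\]
The P\'olya--Vinogradov inequality gives $\sum_{m\le x}Q(m)\la P$. The squares contribute $Q_0(\frac12)\sqrt x+O(\sqrt P)$ to this sum. Moving the contour to $\Re s=\eps$ shows that $\int_0^x\phi+Q_0(\frac12)\sqrt x\la\ta^{1/2}P$. Hence
\begin{equation}\label{a2}
\nu((0,x])\la\ta^{1/2}P .
\end{equation}
In the next two subsections we prove that
\begin{equation}\label{key}
\|Z_Y\|_U^2\la\ta\big(P^{2\theta-1}D^{\theta-1}+P^{0.68}\,1_{U\ge D\X^{-\eps}}\big),
\end{equation}
and that $\|Z_Y\|_U^2\la P^{1/2}$ on GRH.

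\subsection{The range $Y\le U\sqrt P$}

In this range $U\ge D$. The density $\phi$ contributes
\[
-\frac1{2\pi i}\int_{(c)}H(\tfrac12+it+u)\hat w(u)Y^udu\qquad(0<c<\tfrac12)
\]
to $Z_Y(t)$. Take $c=1/2-\eps$ for the term with $I$, and $c=\eps$ for the term with $\kappa$. By \eqref{conv} the result is $\la Y^{1/2}\langle t+\tau\rangle^{-2}+|\kappa|\langle t\rangle^{-2}$. Its mean square is $\la P^{1/2}+|\kappa|^2/U$, which is acceptable.

For the point masses write $m=dj^2$. Then $Q(m)-Q(d)\la P^{-1/2}$, and this difference contributes $\la1$ by the mean value theorem. We separate $d$ and $j$ by Mellin inversion, which shifts $t$ by at most $\X^\eps$ up to a negligible error. We then restrict to dyadic ranges $d\asymp K$, $j\asymp J$ with $KJ^2\asymp Y$, and to those $d$ with
\[
\sigma\le\beta(d,\tau)<\sigma+1/\log\X .
\]
It remains to bound the mean square of $\mathcal D(t)\mathcal J(t)$, where
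\[
\mathcal D(t)=\sum_dQ(d)d^{-1/2-it},\qquad\mathcal J(t)=\sum_jj^{-1-2it}\ll1 .
\]
The sum $\mathcal D$ has $R\la(K\ta^{1/3})^{e_1}$ terms, and in each of them $Q(d)\la P^{\sigma-1/2}$.

Suppose that $\sigma\le4/5$, so that $1/2\le e_1\le1$. Since $K/U\ll\sqrt P$, the trivial bound and the mean value theorem give
\[
\|\mathcal D\|_U^2\la P^{2\sigma-1}\frac RK\min(R,\sqrt P)
\le\frac{R^{1/e_1}}KP^{2\sigma-1/(2e_1)}\la\ta P^{0.68}.
\]
The last step holds because, with $x=1-\sigma$,
\[
2\sigma-\frac1{2e_1}=\frac{11}6-2x-\frac1{6x}\le\frac{11}6-\frac2{\sqrt3}<0.68 .
\]
On GRH only $\sigma=1/2$ occurs, and $R\ll K$ gives the bound $P^{1/2}$.

Suppose that $4/5\le\sigma\le\theta$, so that $e_1\le1/2$. Trivially $|\mathcal D|^2\la\ta K^{2e_1-1}P^{2\sigma-1}$. If $K\ge\sqrt P$ this is at most $\ta P^{e_1+2\sigma-3/2}\le\ta P^{0.6}$, since $e_1+2\sigma$ decreases on $[4/5,1]$. If $K<\sqrt P$ it is $\ll\ta P^{2\theta-1}$. In that case $J^2\gg D$, so
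\[
\|\mathcal J\|_U^2\la J^{-1}+U^{-1}\ll D^{-1/2}.
\]
This proves \eqref{key} in the present range.

\subsection{The range $Y>U\sqrt P$}

Let $s=1/2+it$. Since $Z$ is holomorphic to the left of 1,
\[
Z_Y(t)=\frac1{2\pi i}\int_{(-1/4)}Z(s+u)\hat w(u)Y^udu .
\]
By \eqref{M2}, the part coming from $\zeta(2s)Q_0(s)$ has mean square $\la PY^{-1/2}$. Moving to $\Re u=-1/2$ gives the alternative bound $PU/Y\le P^{1/2}$. Together these give $P^{1/2}D^{-1/2}$, which is acceptable.

In the part coming from $F-H$ we move to $\Re u=-1$. We expand using \eqref{FE} and $\zeta(2-2s)=\sum_{\ell=\square}\ell^{s-1}$. The terms with $|\ell|>\X^\eps PU/Y$ are negligible, as we see by moving far to the left. In particular no terms remain if $U<D\X^{-\eps}$, so we assume that $U\ge D\X^{-\eps}$.

In the remaining terms we move to $\Re u=0$, write $\ell=kj^2$, and apply \eqref{point}. Their sum is
\[
\la|\kappa|\langle t\rangle^{-2}+\sum_{|k|\le\X^\eps\sqrt P}|k|^{-1/2}P^{\beta(k,t+\tau)-1/2}.
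\]
On GRH this is $\la P^{1/4}$. In general the first term is acceptable as before. Since $1-\theta\le2/15$, it is enough to show that
\begin{equation}\label{goal}
K^{-1}P^{2\sigma-1}\E_UR^2\la\ta\big(P^{0.68}+P^{2\theta-1}U^{-2/15}\big)
\end{equation}
for $1\le K\la\sqrt P$ and $1/2\le\sigma\le\theta$, where now $R=R(\sigma,K,t+\tau)$.

By \eqref{M2} we have $\E_U\mathfrak m(K,t+\tau)\la\ta$. So Lemma \ref{lem:dens} gives
\begin{equation}\label{R2}
\E_UR^2\la\ta K^{2e_2}.
\end{equation}
If $\sigma\le0.84$ this implies \eqref{goal}, because $2\sigma-1\le0.68$ and
\[
e_2+2\sigma-\frac32=\frac72-(3-2\sigma)-\frac2{3-2\sigma}\le\frac72-2\sqrt2<0.68 .
\]

Now let $x=1-\sigma\le0.16$. Then $e_2<1/2$, so Lemma \ref{lem:dens} also gives $\E_UR^4\la\ta K^{4e_2}$. From \eqref{ZD} we get $\E_UR\la\ta K^{5x}U^{-3/5}$. By H\"older's inequality and \eqref{R2},
\[
\E_UR^2\le(\E_UR^2)^{2/3}(\E_UR)^{2/9}(\E_UR^4)^{1/9}\la\ta K^{(16e_2+10x)/9}U^{-2/15}.
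\]
The exponent of $K$ increases with $x$. It is less than 1 at $x=0.15$ and less than $1.04$ at $x=0.16$. Thus \eqref{goal} is immediate for $x\le0.15$. For $0.15\le x\le0.16$ it follows from $K^{0.04}\la P^{0.02}\le P^{2(\theta-\sigma)}$. The proof of \eqref{key} is complete.

\subsection{The main term}

We apply Lemma \ref{lem:sieve} with
\[
(\alpha_0,\alpha_1,\alpha_2)=\ta^{1/2}(P^{\theta-1/2},P^{0.34},P).
\]
Apart from the factor $\ta^{1/2}$, the last term in that lemma is
\[
\min(X^{1/2}P^{0.34},X^{1/3}P^{0.56}).
\]
This is at most $X^{1/2}P^{\theta-1/2}$. Taking the geometric mean with weights $3/5$ and $2/5$ shows that it is also at most $X^{13/30}P^{0.428}\le(XP)^{\theta/2}$. On GRH we use $\alpha_1=P^{1/4}$ instead.

Next,
\[
\sum_b\mu(b)\int_0^{X/b^2}\phi(x)\,dx=\frac1{2\pi i}\int_{(3/4)}\frac{H(s)X^s}{\zeta(2s)s}\,ds .
\]
The integrand is regular at $s=1/2$. The part containing $\kappa$ goes into the error term when we move to $\Re s=1/2$ or to $\Re s=\theta/2+\eps$ (on GRH, to $\Re s=1/3$). Thus we obtain:

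\begin{proposition}\label{prop}
We have
\begin{multline*}
\sum_{\substack{b^2m\le X\\ m\ne\square}}\mu(b)Q(m)
-\frac1{2\pi i}\int_{(3/4)}\frac{G_+(s)\zeta(2-2s)}{\zeta(2s)}I(s)\frac{X^s}s\,ds\\
\la\ta^{1/2}\min\big(X^{1/2}P^{\theta-1/2},(XP)^{\theta/2}\big).
\end{multline*}
On GRH the minimum may be replaced by $\min(X,X^{1/2}P^{1/4},X^{1/3}P^{1/2})$.
\end{proposition}

The bound $X$ on GRH is the trivial one: $Q(m)\la1$ for $m\ne\square$, and the integral may be taken on $\Re s=1-\eps$.

Now let $r=a+i\tau$ with $\theta-1/2<a<1/2$. By \eqref{point} and analytic continuation,
\[
-\frac{L'}L(\tfrac12+r,\chi_d)=\sum_P\sum_n\frac{\Lambda(n)\chi_d(n)}{n^{1/2+r}}w(n/P),
\]
where $P$ runs over powers of 2. We sum this over $d\le X$. Following [5], put
\[
A_D'(r;r)=\sum_p\frac{\log p}{(p+1)(p^{1+2r}-1)}.
\]
By Lemma \ref{lem:per}, the even prime powers contribute
\[
-\sum_{d\le X}\Big(\frac{\zeta'}\zeta(1+2r)+A_D'(r;r)\Big)+O(X^{\theta/2+\eps}).
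\]
By the same lemma, the odd powers $p^3,p^5,\dots$ and the primes in the blocks with $P<4$ contribute $O(X^{\theta/2+\eps})$.

For the remaining primes we use the identity
\begin{equation}\label{ST}
S_p(X)=\sum_{\substack{b^2m\le X\\ m\ne\square}}\mu(b)\chi_m(p)+S_p(X/p^2).
\end{equation}
The last term contributes $\ll\sum_PX^{\theta/2+\eps}P^{1-3\theta/2-a}\ll X^{\theta/2+\eps}$. To the first term we apply Proposition \ref{prop} with $v(x)=x^{-a}w(x)$, and multiply by $P^{-a}$. The errors sum to
\[
O\big(\ta^{1/2+\eps}X^{\max(\theta/2,\theta-a)+\eps}\big).
\]

We add the main terms on a line $1-a<\Re s<1$. The functions $P^{-a}I(s)$ add up to $\int_0^\infty\sum_{P\ge4}w(x/P)x^{-s-r}dx$. This continues meromorphically, decays rapidly away from $\Im s=-\tau$, and has one pole, at $s=1-r$, with residue 1. We move to $\Re s=\theta/2+\eps$, where the integral is $O(X^{\theta/2+\eps})$. By the functional equation of $\zeta$ and the duplication formula, the residue is
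\[
\frac{G_+(1-r)\zeta(2r)}{\zeta(2-2r)}\frac{X^{1-r}}{1-r}=\Xi(r)\frac{X^{1-r}}{2\zeta(2)(1-r)},
\]
where
\begin{equation}\label{Xi}
\Xi(r)=\pi^r\frac{\Gamma(1/4-r/2)}{\Gamma(1/4+r/2)}\,\zeta(1-2r)\frac{\zeta(2)}{\zeta(2-2r)}.
\end{equation}
The quotient $\zeta(2)/\zeta(2-2r)$ equals, factor by factor, the Euler product $A_D(-r;r)$ of [5]. By \eqref{conv}, $\Xi(r)\ll\ta^\eps$. Partial summation and the trivial bound give
\[
\sum_{d\le X}d^{-r}-\frac{X^{1-r}}{2\zeta(2)(1-r)}\ll\min(\ta X^{1/2-a},X^{1-a})\le\ta^{3/4}X^{5/8-a}.
\]

On GRH the same argument applies for $0<a<1/2$, with $2/3$ in place of $\theta$ in Lemma \ref{lem:per} and in the last contour shift. The largest errors from Proposition \ref{prop} then occur at $P=X^{2/3}$ and $P=X^2$. We have proved:

\begin{theorem}\label{thm:log}
Fix $a$ with $\theta-1/2<a<1/2$. Uniformly for $r=a+i\tau$,
\[
\sum_{d\le X}\frac{L'}L(\tfrac12+r,\chi_d)
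=\sum_{d\le X}\Big(\frac{\zeta'}\zeta(1+2r)+A_D'(r;r)-\Xi(r)d^{-r}\Big)+O\big(\ta^{4/5}X^{\xi+\eps}\big),
\]
where $\xi=\max(\theta/2,\theta-a)$. On GRH this holds for $0<a<1/2$ with $\xi=\max(1-2a,\,2(1-a)/3)$.
\end{theorem}

\begin{remark}
For fixed real $r$ the term containing $\Xi$ has order $X^{1-r}$, which is larger than the error term. So the theorem confirms every term of the prediction.
\end{remark}

\section{One-level density}\label{sec:one}

Let $\HH_a$ be the Banach space of even functions that are continuous on $|\Im z|\le a$, holomorphic inside, and have finite norm
\[
\|f\|_a=\sup_{|\Im z|\le a}(1+|z|^2)|f(z)| .
\]
The test functions of [5] lie in $\HH_a$ for every $a<2$. Here we read their decay condition as holding across the strip, which is how it is used there.

\subsection{The symplectic family}

Let $a>\theta-1/2$ and $c=\min(a,\theta/2)$. All non-trivial zeros satisfy $|\Re\rho-1/2|<c$. The residue theorem and the functional equation give
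\begin{multline}\label{EF}
\sum_{\gamma_d}f(\gamma_d)=\frac1{2\pi}\int_{-\infty}^\infty f(t)\Big(\log\frac d\pi+\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{it}2\Big)\Big)dt\\
+\frac1{\pi i}\int_{(c)}\frac{L'}L(\tfrac12+r,\chi_d)f(-ir)\,dr .
\end{multline}
We sum over $d$ and insert Theorem \ref{thm:log}. The factor $\ta^{4/5}$ is integrable against $f$. The main term is regular at $r=0$, so we may move its contour to $\Re r=0$. On GRH we take $c=a$. This gives our main result.

\begin{theorem}\label{thm:main}
Let $a>\theta-1/2$ and $f\in\HH_a$. With $\Xi$ as in \eqref{Xi},
\begin{multline*}
\sum_{d\le X}\sum_{\gamma_d}f(\gamma_d)=\frac1{2\pi}\int_{-\infty}^\infty f(t)\sum_{d\le X}\bigg(\log\frac d\pi+\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{it}2\Big)\\
+2\Big(\frac{\zeta'}\zeta(1+2it)+A_D'(it;it)-\Xi(it)d^{-it}\Big)\bigg)dt+E(X;f),
\end{multline*}
where
\[
E(X;f)\ll_{a,\eps}\|f\|_aX^{\max(\theta/2,\;\theta-a)+\eps}.
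\]
In particular the exponent $\max(7/16,7/8-a)$ is admissible for every $a>3/8$. On GRH the exponent $\max(1-2a,\,2(1-a)/3)$ is admissible for $0<a<1/2$.
\end{theorem}

\begin{remark}
The estimate is uniform in $f$, so it also applies on the scale of the mean spacing. Let $f(z)=\int\psi(u)X^{izu}du$ with $\psi$ smooth, even and supported in $[-\sigma,\sigma]$. Then $\|f\|_a\ll X^{a\sigma}$. Hence $E(X;f)\ll X^{1/2+3\sigma/8+\eps}$, and on GRH $E(X;f)\ll X^{1/2+\sigma/4+\eps}$, with no smoothing in $d$.
\end{remark}

\subsection{The orthogonal family}

Let $\lambda(p)\in[-2,2]$ be the normalized Hecke eigenvalues of $\Delta$, and put $L_p^\pm(s)=(1\mp\lambda(p)p^{-s}+p^{-2s})^{-1}$. The function $B_\Delta$ of [5] is defined by
\begin{multline*}
\prod_p\bigg(\frac1{p+1}+\frac p{2(p+1)}\sum_\pm\frac{L_p^\pm(\frac12+\alpha)}{L_p^\pm(\frac12+\gamma)}\bigg)\\
=\frac{\zeta(1+2\gamma)L_\Delta(\sym,1+2\alpha)}{\zeta(1+\alpha+\gamma)L_\Delta(\sym,1+\alpha+\gamma)}B_\Delta(\alpha;\gamma).
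\end{multline*}
The derivative of this expression in $\alpha$, at $\alpha=\gamma=r$, is
\[
D_\Delta(r)=-\frac{\zeta'}\zeta(1+2r)+\frac{L_\Delta'}{L_\Delta}(\sym,1+2r)+B_\Delta'(r;r).
\]
Put also
\[
\Xi_\Delta(r)=(2\pi)^{2r}\frac{\Gamma(6-r)}{\Gamma(6+r)}\,
\frac{\zeta(1+2r)L_\Delta(\sym,1-2r)}{L_\Delta(\sym,1)}B_\Delta(-r;r).
\]

Let $a>1/2$. We use the analogue of \eqref{EF} with $c=\min(a,1-\theta/2)$, where the Dirichlet series for $L_\Delta'/L_\Delta$ converges absolutely. Differentiating the Euler product shows that $D_\Delta(r)$ is this series with $\chi_d(p^j)$ replaced by $p/(p+1)$ for even $j$ and by 0 for odd $j$. By Lemma \ref{lem:per}, making this replacement in the sum over $d$ costs
\[
\ll X^{\theta/2+\eps}+\sum_P(XP)^\eps P^{1/2-c}\Psi(X,P)\ll X^{1-c+3\eps}.
\]

It remains to show that the predicted term containing $\Xi_\Delta$ is small. Let $0\le\Re r\le1/3$, $y=p^{-1+2r}$ and $z=p^{-1-2r}$. The Euler factor of $B_\Delta(-r;r)$ at $p$ is
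\[
\frac{(1-y^2)(1-z^2)-\lambda(p)^2/p+O(|y|/p)}{1-\lambda(p)^2/p+O(p^{-2})}=1-y^2+O(|y|/p).
\]
So $\zeta(2-4r)B_\Delta(-r;r)$ is holomorphic and bounded there. Hence $\Xi_\Delta$ is holomorphic for $0<\Re r<1/2-\theta/4$, and it is $O(\ta^{\Re r+\eps})$ on vertical lines by the convexity bound. Moving to $\Re r=1/2-\theta/4-\eps$ gives
\[
\int_{(\eps)}f(-ir)\Xi_\Delta(r)\sum_{d\le X}d^{-2r}dr\ll\|f\|_aX^{\theta/2+2\eps}.
\]
We may therefore include this term. The combination $D_\Delta(r)-\Xi_\Delta(r)d^{-2r}$ is regular at 0, and we move its contour to $\Re r=0$.

\begin{theorem}\label{thm:orth}
Let $a>1/2$ and $f\in\HH_a$. Then
\begin{multline*}
\sum_{d\le X}\sum_{\gamma_{\Delta,d}}f(\gamma_{\Delta,d})=\frac1\pi\int_{-\infty}^\infty f(t)\sum_{d\le X}\Big(\log\frac d{2\pi}+\Re\frac{\Gamma'}\Gamma(6+it)\\
+D_\Delta(it)-\Xi_\Delta(it)d^{-2it}\Big)dt+O\big(\|f\|_aX^{\max(\theta/2,\,1-a)+\eps}\big).
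\end{multline*}
\end{theorem}

\begin{remark}
Lemma \ref{lem:per} holds with $\theta=1$ without any information about zeros. The argument just given then yields the error $O(X^{1/2+\eps})$ for $a>1/2$ in both families. (In the symplectic case one moves the term containing $\Xi$ to $\Re r=1/2-\eps$.) So the conclusions of Theorems 3.1 and 3.2 of [5], as stated there, do not depend on [19].
\end{remark}

\subsection{A converse}

Let $a>\theta-1/2$ and $\xi>0$. Suppose that $E(X;f)=O_f(X^\xi)$ for every $f\in\HH_a$. By the uniform boundedness principle, $E(X;f)\ll\|f\|_aX^\xi$.

Let $W$ be smooth with compact support in $(1,\infty)$, and define $f$ by $f(-ir)=\hat W(r)+\hat W(-r)$. Let $\delta(n)=p/(p+1)$ if $n$ is an even power of $p$, and $\delta(n)=0$ otherwise. By \eqref{EF},
\begin{equation}\label{Eexp}
-\frac12E(X;f)=\sum_{d\le X}\bigg(\sum_n\frac{\Lambda(n)W(n)}{\sqrt n}\big(\chi_d(n)-\delta(n)\big)-h(d)\bigg),
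\end{equation}
where
\[
h(x)=\frac1{2\pi i}\int_{(c)}f(-ir)\Xi(r)x^{-r}dr\qquad(0<c<\tfrac12).
\]
Taking $c=1/2-\eps$ shows that $|h(x)|+|xh'(x)|\ll_Wx^{-1/2+\eps}$. So
\begin{equation}\label{hsum}
\sum_{d\le X}h(d)=\frac1{2\zeta(2)}\int_1^Xh(x)\,dx+O_W(X^\eps).
\end{equation}
For $1/2<\Re s<1$, Mellin inversion gives
\begin{equation}\label{hmel}
\frac1{2\zeta(2)}\int_0^\infty\frac{h(x)}{x^s}dx
=\frac{G_+(s)\zeta(2-2s)}{\zeta(2s)}\big(\hat W(1-s)+\hat W(s-1)\big).
\end{equation}
The integral over $(0,1)$ is holomorphic for $\Re s<1$.

First let $W$ be supported in $(1,2)$. The sum over $n$ in \eqref{Eexp} is empty, so $\int_1^Xh\ll X^\xi$. Hence \eqref{hmel} continues holomorphically to $\xi<\Re s<1$. If $\rho$ is a non-trivial zero of $\zeta$, then $G_+(\rho/2)\zeta(2-\rho)\ne0$. We can choose $W$ so that the last factor in \eqref{hmel} is also non-zero at $s=\rho/2$. Therefore $\Re\rho\le2\xi$. In particular $\xi\ge1/4$, and so $\xi+a>1/2$.

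To prove that $\Re\rho\le\xi+a$ we may suppose that $\xi+a<1$. Let $P$ be large and $T=P^\eps$. Take $W(x)=(x/P)^{iT}v(x/P)$, with $v$ fixed, smooth and supported in $[1,2]$. Then $\|f\|_a\ll T^2P^a$. Define $b_p$, $Q$ and $F$ as in Section \ref{sec:log}, and put
\[
\Phi(X)=\sum_{b^2m\le X}\mu(b)Q(m)-\frac1{2\zeta(2)}\int_1^Xh(x)\,dx .
\]
The constant in \eqref{hsum} is now $O(T^CP^{1/2})$, and the squares $m$ contribute $O(P^{1/2})$. By \eqref{Eexp}, \eqref{ST} and Lemma \ref{lem:per},
\begin{equation}\label{Phi}
\Phi(X)\ll(XP)^{C\eps}\big(P^aX^\xi+X^{1/2}+P^{1/2}\big).
\end{equation}

Let $\Phi^*(s)=s\int_1^\infty\Phi(X)X^{-s-1}dX$. Choose a smooth $\psi$ supported in $[3/4,3]$ with $\psi=1$ on $[1,2]$, and consider
\[
\mathcal I=\frac1{2\pi i}\int_{\substack{\Re s=1-2\eps\\ |\Im s-T|\le T/2}}\Phi^*(s)\frac{\zeta(2s)}{G_+(s)}\hat\psi(s-iT)P^sds .
\]
When this segment is moved sideways the horizontal sides are negligible, by the decay of $\hat\psi$. Split $\Phi$ into three functions, bounded by the three terms of \eqref{Phi}, and move each just to the right of its own exponent. This gives
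\[
\mathcal I\ll P^{\xi+a+C\eps}.
\]

On the other hand, by \eqref{hmel},
\[
\Phi^*(s)\frac{\zeta(2s)}{G_+(s)}=\frac{F(s)}{G_+(s)}-\zeta(2-2s)\big(\hat W(1-s)+\hat W(s-1)\big)
+\frac{\zeta(2s)}{2\zeta(2)G_+(s)}\int_0^1\frac{h(x)}{x^s}dx .
\]
Since $h(x)\ll P^{C\eps}x^{-\eps}$, the last term contributes $O(P^{1/2+C\eps})$ on $\Re s=1/2$. In the other terms we move to $\Re s=-1$ and use \eqref{FE}, noting that $G_-/G_+=i+O(e^{-T})$ on the segment. We then extend the segment to the whole line.

The term indexed by $\ell$ and $p$ acquires the factor $\psi(p/(|\ell|P))$. This vanishes unless $\ell=1$, because otherwise $|\ell|\ge3$. In the same way only the first term of $\zeta(2-2s)$ survives against $\hat W(1-s)$, and none survives against $\hat W(s-1)$. Thus
\[
\mathcal I=\sum_pv(p/P)\log p-P\hat v(1)+O(P^{1/2+C\eps}).
\]
So $\sum_n\Lambda(n)v(n/P)-P\hat v(1)\ll P^{\xi+a+C\eps}$ for every $v$. Taking Mellin transforms in $P$, we find that the only pole of $\zeta'/\zeta$ in $\Re s>\xi+a$ is at $s=1$.

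\begin{theorem}\label{thm:conv}
Let $a>\theta-1/2$ and $\xi>0$. If $E(X;f)=O_f(X^\xi)$ for every $f\in\HH_a$, then $\zeta(s)\ne0$ for $\Re s>\min(2\xi,\xi+a)$.
\end{theorem}

\begin{remark}
If $\xi<\max(\theta/2,\theta-a)$, then $\min(2\xi,\xi+a)<\theta$. In this sense the exponent in Theorem \ref{thm:main} is best possible for every $a$. The range of $a$ is also the natural one, since for $a<\theta-1/2$ the zeros are not known to lie in the domain of $f$.
\end{remark}

\section{Pair-correlation}\label{sec:pair}

Let $1/2+i\gamma$ and $1/2+i\gamma'$ run over the zeros of $\zeta$. We want to evaluate
\[
S(f)=\sum_{0<\Re\gamma,\,\Re\gamma'\le T}f(\gamma-\gamma')
\]
for $f\in\HH_a$ with $a>2\theta-1$. We normalize so that $\|f\|_a=1$. Put
\[
g(u)=\frac1{2\pi}\int_{-\infty}^\infty f(t)e^{-itu}dt\ll e^{-a|u|}.
\]

\subsection{The sum over zeros}

Suppose first that $a>1$. There are $O(\log(2+|y|))$ zeros with $y\le\Re\gamma'\le y+1$. So we may let $\gamma'$ run over all zeros, at a cost of $O(\log^3T)$. Let $t=\Re\gamma$. The explicit formula for $z\mapsto f(z-\gamma)$, together with Stirling's formula, gives
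\[
\sum_{\gamma'}f(\gamma'-\gamma)=g(0)\log\frac t{2\pi}
-\sum_n\frac{\Lambda(n)}{\sqrt n}g(\log n)(n^{i\gamma}+n^{-i\gamma})+O\Big(\frac{\log t}t\Big).
\]
Gonek's uniform version of Landau's formula [10, Theorem 1] shows unconditionally that, for integers $n\ge2$,
\[
\sum_{0<\Re\gamma\le T}n^{1/2+i\gamma}=-\frac T{2\pi}\Lambda(n)+O(n^{1+\eps}\log T).
\]
The sum with $n^{1/2-i\gamma}$ is the complex conjugate of this one, by the symmetry $\gamma\mapsto\bar\gamma$. Since $\sum_nn^\eps|g(\log n)|$ converges,
\begin{equation}\label{diag}
S(f)=\frac{g(0)}{2\pi}\int_0^T\log^2\frac t{2\pi}\,dt+\frac T\pi\sum_n\frac{\Lambda(n)^2}ng(\log n)+O(\log^3T).
\end{equation}

Now suppose that $2\theta-1<a\le1$. A smooth partition of $g$ gives $f=\sum_{j\ge0}f_j$, where $f_j$ is even and its Fourier transform is supported in $|u|=j+O(1)$. Each $f_j$ is a sum of convolutions of $f(t\pm ia)$ with entire functions that decay rapidly on horizontal lines. This gives
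\[
f_j(z)\ll e^{j(|\Im z|-a)}(1+|z|^2)^{-1}\qquad(|\Im z|\le2).
\]
Let $x=T^{5/4}$. The argument above applies to $\sum_{j\le\log x}f_j$, now with error $O(x^{1-a+\eps})$. By \eqref{ZD}, the other $f_j$ contribute
\[
\ll x^{-a}\log T\sum_{0<\Re\gamma\le T}x^{2|\Im\gamma|}\ll x^{1-a+\eps}
\]
to $S(f)$. They contribute $O(Tx^{-a}\log x)$ to the main terms. So \eqref{diag} holds with error $O(T^{5(1-a)/4+\eps})$.

\subsection{The predicted terms}

As in [5], let
\[
A(\eta)=\prod_p\Big(1-\frac{(1-p^{-\eta})^2}{(p-1)^2}\Big),\qquad
B(\eta)=\sum_p\Big(\frac{\log p}{p^{1+\eta}-1}\Big)^2,
\]
\[
K(\eta,t)=\Big(\frac{\zeta'}\zeta\Big)'(1+\eta)-B(\eta)+\Big(\frac t{2\pi}\Big)^{-\eta}\zeta(1-\eta)\zeta(1+\eta)A(\eta).
\]
The function $K$ has a simple pole at $\eta=0$ with residue $\log(t/2\pi)$. Hence
\[
2\pi f(0)\log\frac t{2\pi}+2\,\mathrm{P.V.}\!\int_{-\infty}^\infty f(r)K(ir,t)\,dr=\frac2i\int_{(1/2)}f(-i\eta)K(\eta,t)\,d\eta .
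\]
We integrate this over $0<t<T$ and divide by $4\pi^2$.

The first two terms of $K$ equal $\sum\Lambda(n)^2n^{-1-\eta}$, and they give exactly the second term of \eqref{diag}. In the third term the integral over $t$ is $T(T/2\pi)^{-\eta}/(1-\eta)$. We move to $\Re\eta=\min(a,1-1/\log T)$. There $A(\eta)\zeta(1+\eta)$ is bounded and $\zeta(1-\eta)\ll|\eta|^{1/2+\eps}$. So this term contributes $O(T^{\max(0,1-a)}\log T)$.

Finally, restricting the integrals over $r$ to $|r|\le T$ costs $O(\log^2T)$, by the standard bounds on the line $\Re s=1$. Comparing with \eqref{diag}, we have:

\begin{theorem}\label{thm:pair}
Let $a>2\theta-1$ and $f\in\HH_a$. Then, with a principal value at $r=0$,
\[
S(f)=\frac1{(2\pi)^2}\int_0^T\bigg(2\pi f(0)\log\frac t{2\pi}
+\int_{-T}^Tf(r)\Big(\log^2\frac t{2\pi}+2K(ir,t)\Big)dr\bigg)dt+\mathcal E .
\]
Here $\mathcal E\ll\|f\|_a\log^3T$ if $a>1$, and $\mathcal E\ll\|f\|_aT^{5(1-a)/4+\eps}$ if $a\le1$.
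\end{theorem}

\begin{remark}
With $\theta=7/8$ the error is $O(T^{5/16})$ for every $a>3/4$. The case $a>1$, which contains the test functions of [5], does not use [19].
\end{remark}

\section{Further connections with the literature}\label{sec:lit}

\subsection{One-level density}

On GRH, \"Ozl\"uk and Snyder [20] found the leading term of the one-level density for Fourier support in $(-2,2)$. Miller [15] verified the lower order terms of [5] for support in $(-1,1)$, and reached square-root accuracy for support in $(-1/3,1/3)$. Fiorilli, Parks and S\"odergren [8] obtained lower order terms for support in $(-2,2)$, on GRH and with a smooth weight.

The closest result to Theorem \ref{thm:log} is due to \v Cech [3]. On GRH, and for a smoothly weighted sum over odd square-free moduli, he proves the analogous formula for $0<\Re r<1/4$ with error $O(X^{1-2\Re r+\eps})$. The conditional part of Theorem \ref{thm:log} shows that a sharp cut-off does not change this exponent. The rest of that theorem needs no GRH.

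Dong, Wang, Zhang and Zhao [7] use the half-plane of [19] to bound $\sum_{d}\chi_d(n)$ for individual $n$, with a sharp cut-off and exponent $7/8+\eps$. For work on enlarging the half-plane see Liu [14]. Any admissible $\theta\ge13/15$ can be inserted in our theorems.

\subsection{Pair-correlation}

Rodgers [21] proved the Bogomolny--Keating formula on the Riemann Hypothesis for band-limited test functions, with error $O(T^{1/2+\eps})$ when the function is fixed. He also remarked that the hypothesis can be dropped if $\gamma$ is allowed to be complex. Montgomery's theorem is treated in that way in [1]. Ford and Zaharescu [9] study unnormalized differences of the real ordinates.

\subsection{Sources of the methods}

That the square frequencies in Poisson summation produce a second main term is a central point of Soundararajan [22]. Cancellation in $\mu(b)$ was exploited in the square-free problem by Montgomery and Vaughan [18], on the Riemann Hypothesis. Lemma \ref{lem:dens} is a local form of the density theorems in [11] and [12]. Devin, Fiorilli and S\"odergren [6] used zero-density estimates for a dual family in place of GRH, in the setting of cusp forms.

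\section{Conclusion}

The three formulas of [5] for zero statistics hold, with less than square-root error, in every strip wider than the one known to contain the points at which $f$ is evaluated. For quadratic Dirichlet $L$-functions the exponent is the best that the zero-free half-plane permits.

The ratios conjectures predict a square-root error for every $a>0$, and we have not proved this. By Theorem \ref{thm:conv} and its proof, further unconditional progress in the Dirichlet family is tied to the zero-free region of $\zeta$. On GRH we reach a square-root error only for $a\ge1/4$. To go lower by our method one would need a power saving in Proposition \ref{prop} at $P=X^2$, which is the known barrier at Fourier support 2.

\end{document}
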